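\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\title[From floors to ceilings]{From floors to ceilings in Catalan and Shi arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\A{\mathcal{A}}
\def\Cat{\mathcal{C}}
\def\Pan{\mathbf{Pan}}
\def\inv{\mathsf{inv}}
\def\Z{\mathbb{Z}}
\begin{document}

\begin{abstract}
Thiel proved that floors and ceilings are equidistributed over the dominant regions of the $k$-Catalan arrangement, using a separate bijection for each set of hyperplanes.
We construct one explicit permutation of the regions that turns the floors of every region into the ceilings of its image.
It is defined in each Weyl chamber of each arrangement between the $(k-1)$-Catalan and the $k$-Catalan arrangement, in particular for the $k$-Shi arrangement, and it extends to arbitrary Coxeter groups.
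We also prove a converse. Among the deformations of the Coxeter arrangement by a finite set of real numbers, only the extended Catalan and Shi arrangements and their rescalings have equidistributed floors and ceilings for all root systems.
\end{abstract}
\maketitle

\section{Introduction}
Fix a crystallographic root system $\Phi$ of rank $n$ in a Euclidean space $V$, together with a positive system $\Phi^+$. Our reference for root systems and alcoves is \cite{Hum90}.
Write $H_\alpha^t=\{x\in V\mid\langle x,\alpha\rangle=t\}$, and for a finite set $T$ of real numbers put
$$\A^T(\Phi)=\{H_\alpha^t\mid\alpha\in\Phi^+,\ t\in T\}.$$
The set $T=\{-k,\ldots,k\}$ gives the \emph{$k$-Catalan arrangement} $\Cat^k$, and $T=\{-k+1,\ldots,k\}$ gives the \emph{$k$-Shi arrangement}.
A \emph{wall} of a region $R$ of an arrangement is the affine span of a facet of $R$. A wall that misses the origin is a \emph{floor} if it separates $R$ from the origin, and a \emph{ceiling} otherwise.
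We write $FL(R)$ and $CL(R)$ for the sets of floors and ceilings. A region is \emph{dominant} if all positive roots are positive on it. For $r>0$, the \emph{height} of $H_\alpha^r$ is $r$.

Armstrong conjectured that the numbers of floors and of ceilings of a given height have the same distribution over the dominant regions of $\Cat^k$ \cite[Conjecture 5.1.24]{Arm09}.
Thiel proved this by giving, for each set $M$ of hyperplanes of positive height, a bijection $\Theta_M$ from the dominant regions with $M\subseteq FL(R)$ to those with $M\subseteq CL(R)$ \cite[Theorem 1.1]{Thi14}.
These bijections depend on $M$. That the conditions $FL(R)=M$ and $CL(R)=M$ are met equally often is then deduced by inclusion and exclusion \cite[Corollary 5.1]{Thi14}.

The case $k=1$ is better understood. There a dominant region is determined by its ceilings, and the map $CL^{-1}\circ FL$ is the Panyushev complement \cite[Theorem 6.1]{Thi14}.
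The underlying description of regions by antichains extends to all Weyl chambers of the $1$-Shi arrangement, and to the dominant chamber of its deletions \cite[Proposition 10.3]{ARR15} \cite{DS22}.
As Dorpalen-Barry and Stump point out, it fails for $k=2$, where two dominant regions may have the same ceilings.

Our first theorem gives a single bijection for every $k$. It applies to a family of arrangements that includes the $k$-Shi arrangement and the ideal-Shi arrangements of \cite{AbT16}.

\begin{theorem}\label{main}
Let $k\geq1$ and let $\A$ be any arrangement with $\Cat^{k-1}\subseteq\A\subseteq\Cat^k$. For a region $R$ of $\A$, let $X$ be the intersection of its floors, and proceed as follows.
\begin{enumerate}
\item Pass to the region that is separated from $R$ by exactly those hyperplanes of $\A$ that contain $X$.
\item As long as the current region has a ceiling outside $FL(R)$, cross one such ceiling.
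\end{enumerate}
The region in (1) exists, and the final region $\Pan(R)$ does not depend on the choices in (2). The map $\Pan$ permutes the regions in each Weyl chamber, and
$$CL(\Pan(R))=FL(R)\quad\text{for all regions }R.$$
\end{theorem}

Here $X=V$ if $R$ has no floors. For the dominant regions of $\Cat^k$, restricting $\Pan$ proves Thiel's theorem for all $M$ at once, and proves his Corollary 5.1 bijectively.
Our second theorem determines all sets $T$ for which such a result is possible.

\begin{theorem}\label{conv}
For a nonempty finite set $T$ of real numbers, the following are equivalent.
\begin{enumerate}
\item For every $\Phi$ there is a permutation $\pi$ of the regions of $\A^T(\Phi)$ with $CL(\pi(R))=FL(R)$ for all $R$.
\item For every $n$ and every set $M$ of hyperplanes, $\A^T(A_n)$ has as many regions with $M\subseteq FL(R)$ as with $M\subseteq CL(R)$.
\item $T$ is a nonzero real multiple of $\{-k,\ldots,k\}$ for some $k\geq0$, or of $\{-k+1,\ldots,k\}$ for some $k\geq1$.
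\end{enumerate}
\end{theorem}

In particular this decides the question for all the families of truncated affine arrangements of Postnikov and Stanley \cite{PS00}. The theorem concerns all ranks at once. We do not classify the sets $T$ that work for one fixed $\Phi$.

We derive Theorem \ref{main} uniformly from Theorem \ref{gen}, which holds for every Coxeter group. As corollaries we obtain the bijection for the Shi arrangements of arbitrary Coxeter groups studied in \cite{DFHM23}, and a formula for the distribution in Armstrong's conjecture.
We also show that the regions in a Weyl chamber form a semidistributive lattice, on which $\Pan$ is rowmotion in the sense of Barnard \cite{Bar19}.
Step (1) above is Thiel's map $\Theta_{FL(R)}$. The idea of following it by step (2) comes from the description of rowmotion by Defant and Williams \cite{DW23}.

\section{Definitions}
In Sections 2 and 3, $(W,S)$ is any Coxeter system with $S$ finite. We denote reflections by the letters $H$ and $K$, since we think of them as hyperplanes.
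For $w\in W$ let $\inv(w)$ be the set of reflections $H$ with $\ell(Hw)<\ell(w)$. The \emph{weak order} is given by $u\leq v$ if and only if $\inv(u)\subseteq\inv(v)$.
Its Hasse diagram has the edges $\{w,ws\}$ for $s\in S$. We \emph{label} such an edge by $wsw^{-1}$, the one reflection in which $\inv(w)$ and $\inv(ws)$ differ.
We use the following standard facts \cite[Chapters 1--4]{BB05}.
\begin{itemize}
\item[(F1)] A shortest path from $u$ to $v$ uses each label in the symmetric difference of $\inv(u)$ and $\inv(v)$ once, and no other label.
\item[(F2)] Let $J\subseteq S$. Suppose that either $ws<w$ for all $s\in J$, or there is $z$ with $w\leq z$ and $w<ws\leq z$ for all $s\in J$.
Then the parabolic subgroup $W_J$ is finite, with longest element $w_J$, and $wW_J$ is an interval with endpoints $w$ and $ww_J$. In the second case $ww_J\leq z$.
The sets $\inv(w)$ and $\inv(ww_J)$ differ exactly in the reflections of $wW_Jw^{-1}$. Conjugation by $w_J$ permutes $J$.
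\item[(F3)] In the situation of (F2), the positive root of any reflection of $wW_Jw^{-1}$ is a nonnegative combination of the positive roots of the reflections in $wJw^{-1}$.
So a set $\inv(v)$ that contains all of $wJw^{-1}$ contains all reflections of $wW_Jw^{-1}$, and one that misses $wJw^{-1}$ contains none of them.
\end{itemize}

A \emph{polygon} is a finite coset $wW_J$ with $|J|=2$. It consists of two chains from its bottom to its top, labelled $H_1,\ldots,H_m$ and $H_m,\ldots,H_1$. We call $H_1$ and $H_m$ its \emph{outer} labels and the others its \emph{inner} labels.

A \emph{sector} is a nonempty order ideal $D$ of the weak order in which any two elements have a common upper bound.
Examples are the intervals $[e,z]$, and the unions of increasing sequences of such intervals.
A set $E$ of reflections is \emph{bipodal in $D$} if every polygon contained in $D$ that has an inner label in $E$ has both outer labels in $E$.
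This is a local version of the bipodality of Dyer and Hohlweg \cite{DH16}. It is also the forcing rule on polygons from Reading's theory of lattice congruences \cite{Rea16}.

Given a sector $D$ and a finite set $E$ of reflections, a \emph{region} of $(D,E)$ is a set of the form $R=\inv(w)\cap E$ with $w\in D$. We put
\begin{align*}
D_R&=\{w\in D\mid\inv(w)\cap E=R\},\\
FL(R)&=\{H\in R\mid R\setminus\{H\}\text{ is a region}\},\\
CL(R)&=\{H\in E\setminus R\mid R\cup\{H\}\text{ is a region}\}.
\end{align*}
For $N\subseteq E$, let $\overline N$ be the set of elements of $E$ that lie in the subgroup generated by $N$. Finally, $[n]$ stands for $\{1,\ldots,n\}$.

\section{Lemmas}
Throughout this section $D$ is a sector, $E$ is a finite set of reflections that is bipodal in $D$, and regions are regions of $(D,E)$. We work towards the following general form of Theorem \ref{main}.

\begin{theorem}\label{gen}
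Let $R$ be a region and $M=FL(R)$. Then $R\setminus\overline M$ is a region, and there is exactly one region $\Pan(R)$ with
$$CL(\Pan(R))=M\quad\text{and}\quad\Pan(R)\supseteq R\setminus\overline M.$$
It is reached from $R\setminus\overline M$ by adding ceilings outside $M$, one at a time and in any order, for as long as possible. The map $\Pan$ is a permutation of the set of regions.
\end{theorem}

Call a directed graph \emph{convergent} if it has no infinite directed walk and, for any two edges with the same tail, some vertex can be reached from both heads.
Newman's lemma \cite{New42} says that each connected component of a convergent graph has exactly one sink, at which all its maximal directed paths end.

\begin{lemma}\label{path}
Let $Q$ and $R$ be regions.
\begin{enumerate}
\item The set $D_R$ is connected in the Hasse diagram.
\item If $Q$ and $R$ differ only in $H$, an edge labelled $H$ joins $D_Q$ to $D_R$.
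\item If $Q\subseteq R$, there is a chain of regions from $Q$ to $R$ that adds one element in each step.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $u\in D_Q$ and $v\in D_R$, with a common upper bound $z\in D$. By (F1), each $w$ on a shortest path from $u$ to $v$ has $\inv(w)\subseteq\inv(u)\cup\inv(v)\subseteq\inv(z)$. So the path lies in $D$.
Those of its labels that lie in $E$ are the elements of the symmetric difference of $Q$ and $R$, each used once. All three statements follow.
\end{proof}

For the dominant regions of $\Cat^k$, the next lemma corresponds to the minimal, maximal and pseudomaximal alcoves of \cite{Ath05}, \cite{AT06} and \cite{Thi14}. For minimal elements of Shi regions see \cite{Thi16} and \cite{DFHM23}.

\begin{lemma}\label{min}
For every region $R$, the set $D_R$ has a least element, and $FL(R)$ is the set of labels of the edges going down from it.
If $D$ is finite, then $D_R$ also has a greatest element, and $CL(R)$ is the set of labels of the edges of $D$ going up from it.
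\end{lemma}
\begin{proof}
Direct the edges inside $D_R$ downwards. Suppose that two edges, with labels $H\notin E$ and $K$, go down from some $w\in D_R$.
By (F2), $w$ is the top of a polygon in $D$ with outer labels $H$ and $K$. By bipodality, none of its inner labels is in $E$.

If $K\notin E$, the whole polygon therefore lies in $D_R$. This shows that $D_R$ is convergent. It is connected by Lemma \ref{path}, so it has a unique sink $w_R$, which is its least element.

If $K\in E$, walk down from $w$ along the side of the polygon that starts with $H$, and stop before the last edge. We reach an element of $D_R$ strictly below $w$ that again has a downward edge labelled $K$.
By induction on length, $w_R$ has such an edge. With Lemma \ref{path} (2), this shows that every floor of $R$ labels an edge going down from $w_R$.
Conversely, an edge going down from $w_R$ leaves $D_R$, so its label is in $E$ and is a floor of $R$.

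If $D$ is finite, the same argument applies with all edges directed upwards. Indeed, the heads of two edges of $D$ going up from $w$ have a common upper bound in $D$, so by (F2) these edges lie on a polygon in $D$.
\end{proof}

\begin{lemma}\label{flip}
Let $R$ be a region.
\begin{enumerate}
\item If $N\subseteq FL(R)$, then $\overline N\subseteq R$, and $R\setminus\overline N$ is a region with $N\subseteq CL(R\setminus\overline N)$.
\item If $N\subseteq CL(R)$, then $\overline N\cap R=\varnothing$, and $R\cup\overline N$ is a region with $N\subseteq FL(R\cup\overline N)$.
\item In both cases, every region containing $N$ contains $\overline N$, and every region disjoint from $N$ is disjoint from $\overline N$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many regions, so some $z\in D$ lies above an element of $D_Q$ for each region $Q$. Replacing $D$ by $[e,z]$ preserves bipodality and the set of regions. So we may assume that $D$ is finite.

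Let $w$ be the least element of $D_R$ in case (1), and the greatest in case (2). By Lemma \ref{min}, $N=wJw^{-1}$ for a set $J$ to which (F2) applies.
Thus $ww_J\in D$, and its region differs from $R$ exactly in $\overline N$.
The edges $\{ww_J,ww_Js\}$ with $s\in J$ lie in $D$, and their set of labels is $ww_JJw_Jw^{-1}=N$. They go up from $ww_J$ in case (1) and down in case (2). This proves (1) and (2), and (3) is (F3).
\end{proof}

\begin{lemma}\label{climb}
Let $P$ be a region.
\begin{enumerate}
\item Let $N\subseteq CL(P)$. Among the regions that contain $P$ and are disjoint from $N$, exactly one has all its ceilings in $N$. This region $P^N$ is the greatest of them, and $CL(P^N)=N$.
\item Let $N\subseteq FL(P)$. Among the regions $Q$ with $N\subseteq Q\subseteq P$, exactly one has all its floors in $N$. This region $P_N$ is the least of them, and $FL(P_N)=N$.
\end{enumerate}
\end{lemma}
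\begin{proof}
Let $G$ be the directed graph on the regions considered in (1), with an edge from $Q$ to $Q\cup\{H\}$ for each $H\in CL(Q)\setminus N$. By Lemma \ref{path} (3), there is a directed path in $G$ from each vertex to each vertex containing it. In particular $G$ is connected.

Let $Q$ be a vertex and let $H,H'\in CL(Q)\setminus N$ be distinct. Then $Q'=Q\cup\overline{\{H,H'\}}$ is a region by Lemma \ref{flip} (2).
For $K\in N$, the region $P\cup\{K\}$ contains neither $H$ nor $H'$, so $K\notin\overline{\{H,H'\}}$ by Lemma \ref{flip} (3).
Hence $Q'$ is a vertex of $G$, and it can be reached from both $Q\cup\{H\}$ and $Q\cup\{H'\}$.
So $G$ is convergent. Its unique sink $P^N$ is its greatest vertex, and is the only vertex with all its ceilings in $N$.

Now let $K\in N$. The region $P^{N\setminus\{K\}}$ contains both $P^N$ and $P\cup\{K\}$, so it is strictly larger than $P^N$. By Lemma \ref{path} (3), it contains a ceiling of $P^N$.
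This ceiling lies in $N$ but not in $N\setminus\{K\}$, so it is $K$. Thus $CL(P^N)=N$.

We have used only Lemma \ref{path} (3) and Lemma \ref{flip}. These remain true when every region is replaced by its complement in $E$, which interchanges floors and ceilings. So (2) follows as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
By Lemma \ref{flip}, $P=R\setminus\overline M$ is a region and $M\subseteq CL(P)$. A region whose set of ceilings is $M$ is disjoint from $M$.
So by Lemma \ref{climb} (1), $\Pan(R)=P^M$ is the only region with the two required properties, and adding ceilings outside $M$ must end there.

It remains to recover $R$ from $Q=\Pan(R)$. We know $M=CL(Q)$. By Lemma \ref{flip}, $Q\cup\overline M$ is a region that has $M$ among its floors.
Since $M\subseteq R\subseteq Q\cup\overline M$ and $FL(R)=M$, Lemma \ref{climb} (2) gives
$$R=(Q\cup\overline M)_M.$$
So $\Pan$ is an injective map from a finite set to itself.
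\end{proof}

\section{Proof of Theorem \ref{main}}
We now apply Theorem \ref{gen} to the affine Weyl group.
\begin{proof}[Proof of Theorem \ref{main}]
The Weyl group fixes the origin and preserves $\Cat^{k-1}$ and $\Cat^k$. After moving $\A$ by one of its elements, we need only treat the dominant chamber.

Let $W$ be the affine Weyl group of $\Phi$, and let $S$ consist of the reflections in the walls of the fundamental alcove $A_\circ$. Identify $w$ with the alcove $w(A_\circ)$, and each reflection with its hyperplane.
Then $\inv(w)$ is the set of hyperplanes $H_\alpha^r$ with $r\in\Z$ that separate $w(A_\circ)$ from $A_\circ$.
Let $D$ be the set of dominant alcoves, and let $E$ be the set of all $H_\alpha^r\in\A$ with $\alpha\in\Phi^+$ and $r\geq1$.

\begin{claim}
The set $D$ is a sector and $E$ is bipodal in $D$.
\end{claim}
\begin{proof}
An alcove $w$ is dominant if and only if no element of $\inv(w)$ contains the origin, so $D$ is an order ideal. Any two dominant alcoves lie below an alcove on which all positive roots are sufficiently large.

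Consider a polygon in $D$. Its outer labels are $H_\alpha^i$ and $H_\beta^j$ for some $\alpha,\beta\in\Phi^+$ and $i,j\geq1$.
The corresponding positive affine roots are the functions $i-\langle x,\alpha\rangle$ and $j-\langle x,\beta\rangle$. They are the simple roots of a crystallographic root system of rank two, whose other positive roots give the inner labels.
So each inner label is $H_{p\alpha+q\beta}^{pi+qj}$ for some positive integers $p,q$ with $p\alpha+q\beta\in\Phi^+$.
If it lies in $E$, then $pi+qj\leq k$. Hence $i,j\leq k-1$, and both outer labels lie in $\Cat^{k-1}\subseteq\A$.
\end{proof}

Identify each dominant region of $\A$ with the set of hyperplanes in $E$ that separate it from the origin. These sets are precisely the regions of $(D,E)$.
A hyperplane is a wall of a region if and only if it is the only hyperplane separating it from some other region, so the two definitions of floors and ceilings agree.

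By Lemma \ref{min} and (F2), the floors $M$ of a region are walls of one alcove and generate a finite group. They therefore cut out a face of that alcove, which spans $X$, and the group they generate is the pointwise stabiliser of $X$ \cite[Section 4.8]{Hum90}.
All reflections of this group separate the alcove from $A_\circ$, so they have positive height. Thus $\overline M$ is the set of hyperplanes of $\A$ that contain $X$, and Theorem \ref{gen} gives the result.
\end{proof}

\section{Proof of Theorem \ref{conv}}
Call $T$ \emph{balanced} if it satisfies condition (2) of Theorem \ref{conv}. A nonzero real multiple of a balanced set is balanced.
In this section $U(M)$ and $L(M)$ denote the sets of all regions of $\A^T(A_n)$ with $M\subseteq FL(R)$ and with $M\subseteq CL(R)$ respectively.
We realise $\A^T(A_n)$ by an ordered list of $n+1$ coordinates. Its hyperplanes are then $y-x=t$, where $t\in T$ and $x$ comes before $y$ in the list.

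Two observations will be used repeatedly. First, each wall of a region $R$ contains a point that lies strictly on the same side as $R$ of every other hyperplane. When we argue \emph{on} a wall, we mean at such a point.
Second, suppose that an open polyhedron meets no hyperplane of the arrangement. Then each hyperplane of the arrangement that supports one of its facets is a wall of the region containing it.

\begin{lemma}\label{prog}
A nonempty balanced set $T$ contains $0$. If its smallest positive element is $1$, then its positive elements are $1,2,\ldots,b$ for some $b$.
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_n$ be the values of the simple roots, so that the positive roots are the sums of consecutive $g_i$.
Suppose $0\notin T$. After rescaling, $1$ is the smallest positive element of $T$. Take $n=2$ and $M=\{g_1=1,\ g_2=1,\ g_1+g_2=1\}$.
For small $\varepsilon>0$, the polygon given by $-\varepsilon<g_1,g_2<1$ and $g_1+g_2<1$ shows that $L(M)\neq\varnothing$. But $U(M)=\varnothing$, since $g_1,g_2>1$ cannot hold on the wall $g_1+g_2=1$.

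If the second statement fails, then $T\cap(0,t]=\{1,\ldots,j,t\}$ for some $j\geq1$ and some $t>j$ with $t\neq j+1$.
Take $n=\lfloor t\rfloor+1\geq2$, and let $M$ consist of $g_1+\cdots+g_n=t$ and the $n$ hyperplanes $g_i=1$. Then $U(M)=\varnothing$, since $n>t$.
Put $e_i=1-g_i$ and $e=e_1+\cdots+e_n$.

If $t\notin\Z$, consider the polyhedron on which all $e_i$ are positive and $n-t<e<1$. There a sum of $l<n$ consecutive $g_i$ lies in $(l-1,l)$, and the sum of all $g_i$ lies in $(n-1,t)$. These intervals miss $T$, and each hyperplane in $M$ supports a facet.

If $t\in\Z$, then $t-1\notin T$ and $n\geq4$. Consider the polyhedron on which all $e_i$ are positive, $1<e<2$, and any $n-2$ consecutive $e_i$ have sum less than $1$.
There a sum of $l$ consecutive $g_i$ lies in $(l-1,l)$ if $l\leq n-2$, and in $(t-2,t)$ otherwise. Again these intervals miss $T$.
To see that $e=1$ supports a facet, take all $e_i$ equal. To see that $e_i=0$ does, choose one of the index pairs $\{1,n\}$, $\{2,n\}$, $\{1,n-1\}$ that avoids $i$, give these two variables the value $2/3$, and give the remaining ones small positive values.

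In both cases $L(M)\neq\varnothing$, so $T$ is not balanced.
\end{proof}

We apply Lemma \ref{prog} to multiples of $T$ and of $-T$. It follows that every nonempty balanced set other than $\{0\}$ is a multiple of a set
\begin{equation}\label{form}
T=\{-ac,\ldots,-2c,-c,0,1,2,\ldots,b\},
\end{equation}
with integers $a\geq0$ and $b\geq1$ and a real number $c\geq1$. We take $c=1$ if $a=0$.

\begin{lemma}\label{int}
If the set \eqref{form} is balanced, then $c$ is an integer and $c\leq2b$.
\end{lemma}
\begin{proof}
Suppose not. Then $a\geq1$, $c>1$ and $c\neq2$. Use the ordered coordinates $v,u_0,u_1,u_2$, and put $x=u_1-u_0$, $y=u_2-u_1$ and $z=v-u_0$. The positive roots are
$$x,\quad y,\quad -z,\quad x+y,\quad x-z,\quad x+y-z.$$
We take $M=\{x=i,\ y=j,\ z=c\}$ for suitable $i,j\in[b]$. If these are walls of a region, then the positions of the first three roots relative to $T$ are determined on that region. Let $\varepsilon>0$ be small.

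Suppose first that $c>2$. Choose $i$ and $j$ with $i+j=\min(\lfloor c\rfloor,2b)$. Then $i+j<c$, and either $c<i+j+1$ or $i=j=b$.
A region in $L(M)$ has $i-1<x<i$ and $j-1<y<j$. On its wall $x=i$ we find $i+j-1<x+y<i+j$. On its wall $z=c$, both $x-z$ and $x+y-z$ lie in $(-c,0)$. So $|L(M)|\leq1$.
Now consider the polyhedron
$$x>i,\quad y>j,\quad x+y<c+\varepsilon,\quad c<z<c+\varepsilon.$$
On it the first four roots avoid $T$, while $x-z\in(-c,0)$ and $x+y-z\in(-c,1)$. So the only hyperplane that meets it is $x+y=z$.
Each of the three facets supported by $M$ has points on both sides of this hyperplane. Hence $|U(M)|\geq2$, a contradiction.

Suppose next that $1<c<2$, and choose $i=j=1$. Take a region in $U(M)$. On its wall $y=1$ we find $x+y>2$, and also $x+y<3$ if $b\geq2$.
We have $x-z<0$ on the wall $x=1$. We have $x-z>-c$ and $x+y-z>0$ on the wall $z=c$. Since $x-z<0$ on the region, we have $x+y-z<1$ on the wall $y=1$.
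This determines the region, so $|U(M)|\leq1$. Now consider the polyhedron
$$x<1,\quad y<1,\quad x+y>c-\varepsilon,\quad c-\varepsilon<z<c.$$
On it $x,y\in(0,1)$ and $x+y\in(1,2)$, while $-z,x-z\in(-c,0)$ and $x+y-z\in(-c,1)$. As before, only $x+y=z$ meets it, and this hyperplane cuts each of the three facets supported by $M$. Hence $|L(M)|\geq2$, again a contradiction.
\end{proof}

For the remaining sets we construct regions whose floors have no common point. Let $l,m\geq2$, and take integers
$$0=P_0<\cdots<P_l\quad\text{and}\quad0=Q_0<\cdots<Q_m\quad\text{with}\quad P_l=Q_m+1.$$
Use the coordinates $p_0,\ldots,p_l,q_1,\ldots,q_{m-1}$ in some order, and put $q_0=p_0$ and $q_m=p_l$. Let $M(P,Q)$ consist of the hyperplanes
$$p_i-p_{i-1}=P_i-P_{i-1}\quad(i\in[l]),\qquad q_i-q_{i-1}=Q_i-Q_{i-1}\quad(i\in[m]).$$

\begin{lemma}\label{two}
Let $T\subseteq\Z$. Suppose that the arrangement contains $M(P,Q)$, but none of the hyperplanes
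\begin{equation}\label{absent}
q_1-p_i=Q_1-P_i\quad(0<i\leq l),\qquad q_{m-1}-p_i=Q_{m-1}+1-P_i\quad(0\leq i<l).
\end{equation}
Then $U(M(P,Q))\neq\varnothing$.
\end{lemma}
\begin{proof}
Put $u_i=p_i-P_i$ for $0\leq i\leq l$ and $v_i=q_i-Q_i$ for $0<i<m$. The inequalities
$$u_0<u_1<\cdots<u_l<v_1<\cdots<v_{m-1}<u_0+1$$
define an alcove. Let $R$ be the region containing it. The hyperplanes in $M(P,Q)$ are $u_{i-1}=u_i$, $v_{i-1}=v_i$, $v_1=u_0$ and $v_{m-1}=u_l+1$, and they all separate $R$ from the origin.
Those of the first two kinds are walls of the alcove, and so of $R$.
Starting in the alcove, decrease $v_1$ until it reaches $u_0$. The only hyperplanes of the affine Coxeter arrangement crossed on the way are $v_1=u_i$ for $i>0$, which are in the list \eqref{absent}. So $v_1=u_0$ is a wall of $R$.
Likewise, increasing $v_{m-1}$ until it reaches $u_l+1$ crosses only the hyperplanes $v_{m-1}=u_i+1$ for $i<l$, which are also in the list. So $v_{m-1}=u_l+1$ is a wall of $R$.
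\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Theorem \ref{main} and rescaling give (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) is clear.
For (2) $\Rightarrow$ (3), the lemmas above let us assume that $T$ is a balanced set of the form \eqref{form}, with $c\in\Z$ and $c\leq2b$.

\begin{claim}\label{eight}
We have $-d\in T$ for all $d\in[b-1]$.
\end{claim}
\begin{proof}
Suppose $-d\notin T$. In type $A_7$, take
$$P=(0,b,2b,3b),\qquad Q=(0,\ b-d,\ b,\ 2b-1,\ 2b-1+d,\ 3b-1),$$
and order the coordinates as $p_0,p_1,q_1,q_2,q_3,q_4,p_2,p_3$. All steps of $P$ and $Q$ lie in $[b]$, so $M=M(P,Q)$ belongs to the arrangement. The hyperplanes \eqref{absent} are
\begin{align*}
q_1-p_1&=-d,& p_2-q_1&=b+d,& p_3-q_1&=2b+d,\\
q_4-p_0&=2b+d,& q_4-p_1&=b+d,& p_2-q_4&=-d,
\end{align*}
and none of them belongs to it. So $U(M)\neq\varnothing$ by Lemma \ref{two}, and there must be some $R\in L(M)$.
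On its wall $p_1-p_0=b$ we have $q_2<p_0+b=p_1$. On its wall $p_3-p_2=b$ we have $q_3>p_3-b=p_2$.
As $0\in T$, the inequalities $q_2<p_1$ and $p_2<q_3$ hold on all of $R$. Thus $p_2-p_1<q_3-q_2<b-1$ on $R$, and $p_2-p_1=b$ is not a wall. This is a contradiction.
\end{proof}

\begin{claim}
We have $c=1$.
\end{claim}
\begin{proof}
Otherwise $a\geq1$ and $-1\notin T$. So $b=1$ by Claim \ref{eight}, and therefore $c=2$. In type $A_5$, take $P=(0,2,3,5)$ and $Q=(0,1,3,4)$, and order the coordinates as $p_1,p_0,q_2,q_1,p_3,p_2$.
Then $M=M(P,Q)$ consists of
\begin{align*}
p_0-p_1&=-2,& p_2-p_1&=1,& p_2-p_3&=-2,\\
q_1-p_0&=1,& q_1-q_2&=-2,& p_3-q_2&=1,
\end{align*}
which all belong to the arrangement. The hyperplanes \eqref{absent} are
\begin{align*}
q_1-p_1&=-1,& p_2-q_1&=2,& p_3-q_1&=4,\\
q_2-p_0&=4,& q_2-p_1&=2,& p_2-q_2&=-1,
\end{align*}
and none of them belongs to it. So $U(M)\neq\varnothing$, and there must be some $R\in L(M)$.
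On its wall $p_1-p_0=2$ we have $q_2<p_0+3=p_1+1$. On its wall $p_3-p_2=2$ we have $q_1>p_3-3=p_2-1$.
The hyperplanes $q_2-p_1=1$ and $p_2-q_1=1$ are in the arrangement, so $q_2-p_1<1$ and $p_2-q_1<1$ hold on $R$.
On the wall $q_2-q_1=2$ these give $p_2<p_1$, whereas $p_2>p_1$ on the wall $p_2-p_1=1$. Since $0\in T$, this is a contradiction.
\end{proof}

So $T=\{-a,\ldots,b\}$, and $a\geq b-1$ by Claim \ref{eight}. If $a\geq1$, the same claim applied to $-T$ gives $b\geq a-1$. Hence $|a-b|\leq1$, which is (3).
\end{proof}

\section{Corollaries}
We first record what Theorem \ref{gen} says beyond affine type. For a Coxeter system $(W,S)$ and $m\geq0$, the \emph{$m$-Shi arrangement} of \cite{DFHM23} consists of the reflecting hyperplanes in the Tits cone that are separated from the fundamental chamber by at most $m$ others.
For an irreducible affine Weyl group it is the $(m+1)$-Shi arrangement of the introduction.

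\begin{corollary}
Let $E$ be the $m$-Shi arrangement of any Coxeter system of finite rank, and let $D$ be any sector. Then $\Pan$ is a permutation of the regions of $(D,E)$ with $CL(\Pan(R))=FL(R)$.
\end{corollary}
\begin{proof}
The set $E$ is finite \cite{Fu12}. If it contains a nonsimple reflection of a maximal dihedral reflection subgroup, then it contains both simple reflections of that subgroup. This is proved in \cite{DH16} for $m=0$ and in \cite{Dye22} for all $m$.
The labels of a polygon are the reflections of such a subgroup, and the outer labels are the simple ones. So Theorem \ref{gen} applies.
\end{proof}

One cannot take $D=W$ here when $W$ is infinite. The empty region would have $S$ among its ceilings, while no region would contain $S$, by (F2).

Next we compute the distribution in Armstrong's conjecture, jointly for all heights. The count of floors follows the lattice point method used by Athanasiadis for height $k$ \cite{Ath05}. For the passage to ceilings, \cite[Corollary 5.2]{Thi14} would also suffice.

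\begin{corollary}\label{count}
Let $\Phi$ be irreducible with index of connection $f$. Let $c_1,\ldots,c_n$ be the coefficients of the highest root $\tilde\alpha$ in the simple roots $\alpha_1,\ldots,\alpha_n$, and put $c_0=1$.
The number of dominant regions of $\Cat^k$ with exactly $a_r$ ceilings of height $r$ for every $r\in[k]$ is the coefficient of $q\,z_1^{a_1}\cdots z_k^{a_k}$ in the Laurent series
$$\frac1f\prod_{i=0}^n\Big(\frac1{1-q^{c_i}}+\sum_{r=1}^kz_rq^{-rc_i}\Big).$$
The same holds for floors.
\end{corollary}
\begin{proof}
By Theorem \ref{main} it is enough to count floors. By Lemma \ref{min}, we may count the dominant alcoves whose floors all have height at most $k$.
Put $t_i(x)=\langle x,\alpha_i\rangle$ for $i\in[n]$ and $t_0(x)=1-\langle x,\tilde\alpha\rangle$.
Each orbit of the finite Weyl group on alcoves contains one dominant alcove, so $w(A_\circ)\mapsto\lambda=w^{-1}(0)$ is a bijection from dominant alcoves to the coroot lattice.
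The walls of $w(A_\circ)$ are the zero sets of the affine roots $t_i\circ w^{-1}$, which are positive on the alcove and have constant terms $t_i(\lambda)$.
So the $i$-th wall is a floor of height $r$ if and only if $t_i(\lambda)=-r$.

The functions $t_0,\ldots,t_n$ identify the coweight lattice with the set of integer solutions of $\sum_ic_it_i=1$.
The stabiliser of $A_\circ$ in the extended affine Weyl group permutes these functions, and acts transitively on the $f$ cosets of the coroot lattice in the coweight lattice.
So the required number is $1/f$ times the number of integer solutions in which all $t_i\geq-k$ and, for each $r\in[k]$, exactly $a_r$ of the $t_i$ equal $-r$. This is the stated coefficient.
\end{proof}

For example, in type $A_{n-1}$, with $l=\sum_ra_r<n$ and $s=\sum_rra_r$, the number is
$$\frac1n\binom{n}{a_1,\ldots,a_k,n-l}\binom{n-l+s}{n-l-1}.$$

\section{The Panyushev complement}
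For the dominant regions of $\Cat^1$, the equation $CL(\Pan(R))=FL(R)$ determines $\Pan$, which is thus the Panyushev complement \cite[Theorem 6.1]{Thi14}.
That map is rowmotion on a distributive lattice. In general, distributivity is replaced by semidistributivity.

\begin{theorem}
In the setting of Theorem \ref{gen}, the regions form a semidistributive lattice under inclusion.
If $P$ is the meet of $R$ and all regions covered by $R$, then $\Pan(R)$ is the greatest region $Q$ with $Q\wedge R=P$.
\end{theorem}
\begin{proof}
The poset is finite and bounded, and by Lemma \ref{path} its covers add one element. By Lemma \ref{flip}, two covers $R\cup\{H\}$ and $R\cup\{K\}$ of $R$ have the join $R\cup\overline{\{H,K\}}$.
A finite bounded poset in which all such joins exist is a lattice \cite[Lemma 2.1]{BEZ90}.
A finite lattice is meet-semidistributive if, for each join-irreducible element $j$ with lower cover $j_*$, there is a greatest element that is above $j_*$ and not above $j$ \cite[Theorem 2.56]{FJN95}.
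This condition and its dual follow from Lemma \ref{climb} with $|N|=1$.

Let $M=FL(R)$. By Lemma \ref{flip} we have $P=R\setminus\overline M$. Let $Q\supseteq P$ be a region. If $Q$ contains some $H\in M$, then $Q\wedge R$ contains the region $P\cup\{H\}$.
Otherwise $Q\cap R=P$ by Lemma \ref{flip} (3). So the greatest $Q$ with $Q\wedge R=P$ is $P^M=\Pan(R)$.
\end{proof}

The second statement characterises rowmotion on a semidistributive lattice \cite{DW23}.

We close with a property that does not carry over. For $k=1$ and irreducible $\Phi$ with Coxeter number $h$, the order of the Panyushev complement divides $2h$ \cite{AST13}, and one might expect $(k+1)h$ in general.
No permutation $\pi$ of the dominant regions with $CL(\pi(R))=FL(R)$ achieves this in type $A_2$ for $k=2$. Writing $x,y$ for the values of the simple roots, any such $\pi$ contains the cycle
$$A_\circ\ \mapsto\ \{x,y>2\}\ \mapsto\ \{1<x,y<2\}\ \mapsto\ \{x,y<1<x+y\}\ \mapsto\ A_\circ,$$
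since each of these four regions is determined by its ceilings. Its length does not divide $(k+1)h=9$.

\begin{thebibliography}{DFHM23}

\bibitem[AbT16]{AbT16}
Takuro Abe and Hiroaki Terao.
\newblock Free filtrations of affine Weyl arrangements and the ideal-Shi arrangements.
\newblock {\em Journal of Algebraic Combinatorics}, 43:33--44, 2016.

\bibitem[Arm09]{Arm09}
Drew Armstrong.
\newblock Generalized noncrossing partitions and combinatorics of Coxeter groups.
\newblock {\em Memoirs of the American Mathematical Society}, 202, 2009.

\bibitem[ARR15]{ARR15}
Drew Armstrong, Victor Reiner, and Brendon Rhoades.
\newblock Parking spaces.
\newblock {\em Advances in Mathematics}, 269:647--706, 2015.

\bibitem[AST13]{AST13}
Drew Armstrong, Christian Stump, and Hugh Thomas.
\newblock A uniform bijection between nonnesting and noncrossing partitions.
\newblock {\em Transactions of the American Mathematical Society}, 365:4121--4151, 2013.

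\bibitem[AT06]{AT06}
Christos~A. Athanasiadis and Eleni Tzanaki.
\newblock On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements.
\newblock {\em Journal of Algebraic Combinatorics}, 23:355--375, 2006.

\bibitem[Ath05]{Ath05}
Christos~A. Athanasiadis.
\newblock On a refinement of the generalized Catalan numbers for Weyl groups.
\newblock {\em Transactions of the American Mathematical Society}, 357:179--196, 2005.

\bibitem[Bar19]{Bar19}
Emily Barnard.
\newblock The canonical join complex.
\newblock {\em The Electronic Journal of Combinatorics}, 26(1), 2019.

\bibitem[BB05]{BB05}
Anders Bj\"orner and Francesco Brenti.
\newblock {\em Combinatorics of Coxeter Groups}.
\newblock Springer, New York, 2005.

\bibitem[BEZ90]{BEZ90}
Anders Bj\"orner, Paul~H. Edelman, and G\"unter~M. Ziegler.
\newblock Hyperplane arrangements with a lattice of regions.
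\newblock {\em Discrete and Computational Geometry}, 5:263--288, 1990.

\bibitem[DFHM23]{DFHM23}
Matthew Dyer, Susanna Fishel, Christophe Hohlweg, and Alice Mark.
\newblock Shi arrangements and low elements in Coxeter groups.
\newblock arXiv:2303.16569, 2023.

\bibitem[DH16]{DH16}
Matthew Dyer and Christophe Hohlweg.
\newblock Small roots, low elements, and the weak order in Coxeter groups.
\newblock {\em Advances in Mathematics}, 301:739--784, 2016.

\bibitem[DS22]{DS22}
Galen Dorpalen-Barry and Christian Stump.
\newblock Shi arrangements restricted to Weyl cones.
\newblock arXiv:2204.05829, 2022.

\bibitem[DW23]{DW23}
Colin Defant and Nathan Williams.
\newblock Semidistrim lattices.
\newblock {\em Forum of Mathematics, Sigma}, 11, 2023.

\bibitem[Dye22]{Dye22}
Matthew Dyer.
\newblock $n$-low elements and maximal rank $k$ reflection subgroups of Coxeter groups.
\newblock {\em Journal of Algebra}, 607, 2022.

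\bibitem[FJN95]{FJN95}
Ralph Freese, Jaroslav Je\v{z}ek, and J.~B. Nation.
\newblock {\em Free Lattices}.
\newblock American Mathematical Society, Providence, 1995.

\bibitem[Fu12]{Fu12}
Xiang Fu.
\newblock The dominance hierarchy in root systems of Coxeter groups.
\newblock {\em Journal of Algebra}, 366:187--204, 2012.

\bibitem[Hum90]{Hum90}
James~E. Humphreys.
\newblock {\em Reflection Groups and Coxeter Groups}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem[New42]{New42}
M.~H.~A. Newman.
\newblock On theories with a combinatorial definition of ``equivalence''.
\newblock {\em Annals of Mathematics}, 43:223--243, 1942.

\bibitem[PS00]{PS00}
Alexander Postnikov and Richard~P. Stanley.
\newblock Deformations of Coxeter hyperplane arrangements.
\newblock {\em Journal of Combinatorial Theory, Series A}, 91:544--597, 2000.

\bibitem[Rea16]{Rea16}
Nathan Reading.
\newblock Lattice theory of the poset of regions.
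\newblock In {\em Lattice Theory: Special Topics and Applications, Volume 2}, pages 399--487. Birkh\"auser, 2016.

\bibitem[Thi14]{Thi14}
Marko Thiel.
\newblock On floors and ceilings of the $k$-Catalan arrangement.
\newblock {\em The Electronic Journal of Combinatorics}, 21(4):P4.36, 2014.

\bibitem[Thi16]{Thi16}
Marko Thiel.
\newblock From Anderson to zeta.
\newblock {\em Advances in Applied Mathematics}, 81, 2016.

\end{thebibliography}

\end{document}
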